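\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\HH}{\mathbb H}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Tautological relations which extend to higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pixton conjectured that his generalized Faber--Zagier relations are all
tautological relations. The conjecture has recently been found to fail,
and one can ask what distinguishes his relations from the others. We give
an answer for smooth curves with any number of light markings, in every
genus and codimension.

There is a simple operation which removes a handle from a relation. For
curves with a tangent vector, a relation is a Faber--Zagier relation
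exactly when it can be obtained in this way from every higher genus. For
closed curves, the relations coming from large genus generate exactly the
Faber--Zagier relations. The Faber--Zagier conjecture for $M_g$ is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Powers of the universal curve}

\subsubsection{The spaces}

Let $g \ge 2$ and let $N$ be a finite set. We write $M_{g|N}$ for the
moduli space of smooth complex curves $C$ of genus $g$ with points
$(p_a)_{a \in N}$, which are allowed to coincide. We write $M^1_{g|N}$
for the space in which $C$ also carries a point $p_0$, different from all
$p_a$, and a nonzero tangent vector at $p_0$. All coefficients are
rational.

\subsubsection{Formal classes}

Let $\cS(N)$ be the graded algebra with generators $\kappa_i$
($i \ge 1$), $\psi_a$ and $D_{ab} = D_{ba}$ and relations
\[
  D_{ab}\psi_a = D_{ab}\psi_b = -D_{ab}^2, \qquad
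  D_{ab}D_{bc} = D_{ab}D_{ac}.
\]
For $\emptyset \ne B \subseteq N$ let $D_B$ be the corresponding diagonal
class, with $D_B = 1$ if $|B| = 1$. For $a \in B$ and $k \ge |B|-1$ put
$D_{B,k} = (-1)^{|B|-1}D_B\psi_a^{k-|B|+1}$. A basis of $\cS(N)$ is given
by the \emph{standard monomials}: a monomial in the $\kappa_i$ times one
factor $D_{B,k}$ for each block $B$ of a partition of $N$. We call $a$
\emph{idle} in such a monomial if its factor is $D_{\{a\},0} = 1$.

The formal push-forward $\pi_a \colon \cS(N) \to \cS(N \setminus a)$
replaces $D_{\{a\},k}$ by $\kappa_{k-1}$, and $D_{B,k}$ by
$-D_{B \setminus a,k-1}$ if $\{a\} \subsetneq B$. Here $\kappa_{-1} = 0$
and $\kappa_0 = 2g-2$, so that $\pi_a$ depends on $g$. We put
$\pi_U = \prod_{a \in U}\pi_a$.

A \emph{system} in genus $g$ is a collection of homogeneous ideals
$J(N) \subseteq \cS(N)$ which is stable under relabeling, under adding
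points and under push-forward. The kernels of the maps
$\cS(N) \to H^*(M_{g|N})$ form a system $I_g$. We denote the kernel of
$\cS(N) \to H^*(M^1_{g|N})$ by $I^1_g(N)$.

\subsection{The FZ relations}

We use Janda's formulation \cite{Ja} of the relations of Faber, Zagier
and Pixton. Let
\[
  A(t) = \sum_{i \ge 0} \frac{(6i)!}{(3i)!(2i)!}\Big(\frac t{72}\Big)^i,
  \qquad
  C = C_1 = -1 + 2t + 12t^2\frac{A'}{A},
\]
and $C_{i+1} = 12t^2C_i' - 4itC_i$. The product $AC$ is the second
hypergeometric series of Faber and Zagier, and the standard identity
between the two series \cite{Pi12} reads
\begin{equation}\label{eq:AC}
  C(t) + C(-t) = -\frac{2}{A(t)A(-t)}.
\end{equation}
Define linear operators by $\{t^k\}_\kappa = \kappa_kt^k$ and
$\{t^k\}_B = D_{B,k}t^k$, and set
\[
  F_S(t) = \exp(-\{\log A\}_\kappa)
  \sum_{\mathcal P \vdash S}\ \prod_{B \in \mathcal P}\{C_{|B|}\}_B
  = \sum_r R(S,r)\,t^r .
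\]
Call $(S,r)$ \emph{admissible} in genus $g$ if $3r-g-1-|S|$ is even and
nonnegative. In this case $R(S,r)$ vanishes in the Chow ring of $M_{g|S}$
\cite[Section~4]{Ja}; see also \cite{PP, PPZ}. The \emph{FZ relations}
are the elements of the system $\FZ_g$ generated by these classes. The FZ
relations on $M^1_{g|N}$ are
\[
  \FZ^1_g(N) = \varepsilon\big(\FZ_g(N \sqcup 0)\big),
\]
where $\varepsilon$ sets $\psi_0$ and all $D_{a0}$ to zero.

Pandharipande and Pixton conjectured that there are no other relations on
$M_g$ \cite{PP}. This holds for $g \le 23$ by computations of Faber, and
for $g = 25$ by \cite{Pi26}. Pixton's extension of the conjecture to
stable pointed curves \cite{Pi12} is false in cohomology \cite{CKPPPS},
and a counterexample in Chow has been proposed in \cite{OAI}. On the
other hand, many different constructions have produced only FZ relations.
Janda explained this for the relations obtained from semisimple
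cohomological field theories \cite{Ja18}. Our aim is a criterion which
refers to the relation itself and not to the way it was proved.

\subsection{Formulation of the results}

Let $\tau \colon \cS(N \sqcup \{s,t\}) \to \cS(N)$ extract the
coefficient of $D_{st}$. That is, $\tau(D_{st}m) = m$ for $m \in \cS(N)$,
and $\tau$ kills all other standard monomials. Geometrically, we attach a
fixed torus at the tangent vector and integrate $p_s$ and $p_t$ over a
meridian and a longitude. Hence $\tau$ maps
$I^1_{g+1}(N \sqcup \{s,t\})$ to $I^1_g(N)$. For
$T = \{s_1,t_1,\dotsc,s_h,t_h\}$ we obtain
$\tau^h \colon \cS(N \sqcup T) \to \cS(N)$, which lowers the degree by $h$.

\begin{thm}\label{thm:framed}
Let $g \ge 2$. For $\alpha \in \cS(N)$ of degree $r$ the following are
equivalent.
\begin{enumerate}
\item $\alpha \in \FZ^1_g(N)$.
\item For every $h$ we have $\alpha = \tau^h\beta$ for a relation $\beta$
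  in the Chow ring of $M^1_{g+h|N \sqcup T}$.
\item For one $h$ with $g+h > 12r$ we have $\alpha = \tau^h\beta$ for a
  relation $\beta$ in the cohomology of $M^1_{g+h|N \sqcup T}$.
\end{enumerate}
\end{thm}

Without a tangent vector we cannot attach a fixed surface. We attach a
varying curve of large genus $h$ instead, identifying a point $p_{0'}$ on
it with $p_0$ and smoothing the node. Put $z = \psi_0 = -\psi_{0'}$ and
define a ring homomorphism
\[
  \delta = \delta_{N|T} \colon \cS(N \sqcup T) \to
  \cS(N) \otimes \cS(T) \otimes \Q[z]
\]
by $\kappa_i \mapsto \kappa_i + \kappa_i' + z^i + (-z)^i$ and
$D_{at} \mapsto 0$ for $a \in N$, $t \in T$. The remaining generators are
sent to themselves, and $\kappa_i'$ denotes $\kappa_i$ in the second
factor. Let
\[
  q_{ab} = D_{ab} - D_{a0} - D_{b0} - \psi_0 .
\]
Define $q'_{st}$ in the same way using $0'$, and let
$q'_T = \prod_i q'_{s_it_i}$. The \emph{descent} of
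$\beta \in \cS(N \sqcup T)$ is
\[
  \rho_h(\beta) = \prod_{a \in N}(1 - D_{a0}\pi_a)
  \Big(\pi_T(q'_T \cdot \delta\beta)\big|_{\kappa'_1 = \kappa'_2 = \dotsb = 0}\Big)
  \in \cS(N \sqcup 0).
\]
Here $\pi_T$ is taken in genus $h$ and $\pi_a$ in genus $g$.

\begin{thm}\label{thm:closed}
Let $g \ge 2$.
\begin{enumerate}
\item If $h \ge 2$, $h > 12r$ and $\beta \in I_{g+h}(N \sqcup T)$ has
  degree $r+h$, then $\rho_h(\beta) \in \FZ_g(N \sqcup 0)$.
\item For every $h_0$, the descents in \textup{(1)} with $h \ge h_0$
  generate the system $\FZ_g$.
\end{enumerate}
\end{thm}

These theorems fall short of the Faber--Zagier conjecture. They turn it
into the question whether the relations on $M_g$ are generated by
descents from large genus, and we do not answer that question.

Several ingredients are due to others. Relations were derived from
symplectic invariant theory by Morita \cite{Mo}, and from the vanishing
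of powers of the theta class by Randal-Williams \cite{RW} and Yin
\cite{Yin}. The calculus of twisted classes is due to Kawazumi--Morita
\cite{KM} and Petersen--Tavakol--Yin \cite{PTY}. Attaching a curve of
large genus in order to retain a $\psi$-class is a device from
Teleman's work \cite{Te}.

\subsection{Plan of the paper}

Section~\ref{sec:twisted} introduces a system of Pfaffian relations and
shows that in large genus it contains all relations of bounded level, for
any number of points. In Section~\ref{sec:closed} we compute the descents
of the Pfaffian relations and of the classes $R(S,r)$, which proves
Theorem~\ref{thm:closed}. Section~\ref{sec:framed} treats
Theorem~\ref{thm:framed}.

\section{Twisted classes and Pfaffians}\label{sec:twisted}

\subsection{Stable cohomology}\label{sec:stable}

We use the following consequence of the theorems of Madsen--Weiss
\cite{MW} and Looijenga \cite[Theorem~2.3]{Lo}, with the range for Harer
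stability given in \cite{Wa}: the map $\cS(N) \to H^*(M_{g|N})$ is an
isomorphism in cohomological degrees at most $(2g-2)/3$. In particular it
is injective in algebraic degree $r$ if $g > 3r$.

Removing a section from a family of closed curves divides the cohomology
by the ideal of that section. So in this range the open subset
$\{p_a \ne p_0 \text{ for all } a\}$ of $M_{g|N \sqcup 0}$ has cohomology
$\cS(N)[\psi_0]$. By the Gysin sequence, $M^1_{g|N}$ has cohomology
$\cS(N)$ in the same range.

\subsection{Projectors}

\subsubsection{Closed curves}

Put
\[
  o_a = \frac{\psi_a}{2g-2} - \frac{\kappa_1}{2(2g-2)^2}, \qquad
  p_{ab} = D_{ab} - o_a - o_b .
\]
Then $\pi_a(o_a) = 1$ and $\pi_a(o_a^2) = 0$. It follows that
\[
  x \mapsto \pi_a(o_ax), \qquad x \mapsto o_a\pi_a(x), \qquad
  e_a(x) = x - \pi_a(o_ax) - o_a\pi_a(x)
\]
are orthogonal idempotents. They commute for different $a$ and preserve
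every system. The operator $e_a$ is the correspondence with kernel
$p_{ab}$. It is self-adjoint for the pairing $\pi_a(xy)$, it kills
monomials in which $a$ is idle, and $e_ae_bD_{ab} = p_{ab}$.

Let $\mathcal A(N)$ be the image of $e_N = \prod_{a \in N} e_a$. Every
$x \in \cS(N)$ has a unique expansion
\begin{equation}\label{eq:expand}
  x = \sum_{N_1 \sqcup N_2 \subseteq N} x_{N_1,N_2}\prod_{a \in N_2}o_a,
  \qquad x_{N_1,N_2} \in \mathcal A(N_1).
\end{equation}
If $x$ lies in a system, then so do all $x_{N_1,N_2}$.

The \emph{level} of a class of degree $r$ in $\mathcal A(N)$ is
$i = 2r-|N|$. Such a class maps to the summand
$H^i(M_g, \HH^{\otimes N})$ of $H^{2r}(M_{g|N})$, where $\HH$ is the
local system with fiber $H^1(C)$, regarded as odd \cite{PTY}.
Multiplication by $p_{ab}$ corresponds to inserting the intersection
form, and
\[
  c_{ab}(x) = \pi_a\pi_b(p_{ab}x)
\]
corresponds to contracting with it. We have $c_{ab}(p_{ab}) = -2g$. If
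$e_bx = x$ and $x$ does not involve $a$, then $\pi_b(p_{ab}x)$ is $x$
with $b$ renamed $a$. So the classes of a fixed level form a functor on
the Brauer category with loop value $-2g$.

\subsubsection{Curves with a tangent vector}

The tangent vector gives a section, up to homotopy, of the family of
punctured curves. Pulling back along it sets $\psi_a$ and all $D_{ab}$ to
zero. Let $\mathcal B(N)$ be the span of the standard monomials without
idle points. Then
\begin{equation}\label{eq:expand1}
  \cS(N) = \bigoplus_{N_1 \subseteq N}\mathcal B(N_1),
\end{equation}
and this decomposition respects $I^1_g$. A class of level $i = 2r-|N|$ in
$\mathcal B(N)$ maps to $H^i(M_g^1, \HH^{\otimes N})$. The intersection
form is now inserted by multiplying with $D_{ab}$, and contracted by
\[
  c^1_{ab}(x) = \varepsilon\pi_a\pi_b(q_{ab}x).
\]

Up to a sign which does not depend on $g$, the operator $c^1_{ab}$ acts
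on a standard monomial as follows. It gives zero if $a$ or $b$ is idle.
If $D_{ab}$ is itself the factor of a block, then this factor is replaced
by $-2g$. In all other cases the blocks of $a$ and $b$ are merged, the
two points are deleted and the degree drops by one. If no point of the
merged block is left, it becomes a class $\kappa_j$ with $j \ge 1$. In
particular the classes of a fixed level in $\mathcal B$ again form a
functor on the Brauer category.

\subsection{Pfaffian relations}

For a set $P$ of even size let
\[
  \Pf_P = \sum_{\mu}\ \prod_{\{a,b\} \in \mu} c_{ab} \colon
  \cS(N \sqcup P) \to \cS(N),
\]
where $\mu$ runs over the perfect matchings of $P$. Define $\Pf^1_P$ in
the same way from the $c^1_{ab}$. Let $\cK_g(N)$ and $\cK^1_g(N)$ be the
images of these operators for $|P| = 2g+2$. By expanding along one point
of $P$ we see that they also contain the images for larger $P$. By the
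projection formula $\cK_g$ is a system.

\begin{lem}\label{lem:KFZ}
We have $\cK_g \subseteq \FZ_g$.
\end{lem}
\begin{proof}
Let $|P| = 2g+2$. The pair $(P,g+1)$ is admissible. A standard monomial
of degree $g+1$ on $P$ without idle points is a product of the $D_{ab}$
over a perfect matching. Since $C_2 = 4t + O(t^2)$, we get
\[
  e_PR(P,g+1) = (-4)^{g+1}\sum_\mu\prod_{\{a,b\} \in \mu}p_{ab}.
\]
Now multiply by an arbitrary class and apply $\pi_P$.
\end{proof}

\begin{lem}\label{lem:pq}
The space $\cK_g(N \sqcup 0)$ does not change if $p_{ab}$ is replaced by
$q_{ab}$ in its definition. Moreover
$\varepsilon(\cK_g(N \sqcup 0)) = \cK^1_g(N)$.
\end{lem}
\begin{proof}
The class $\tilde o_a = D_{a0} + \psi_0/2$ also satisfies
$\pi_a(\tilde o_a) = 1$ and $\pi_a(\tilde o_a^2) = 0$, and
$q_{ab} = D_{ab} - \tilde o_a - \tilde o_b$. Let $\tilde e_a$ be the
associated projector. Then $\tilde e_a\tilde e_bp_{ab} = q_{ab}$ and
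$e_ae_bq_{ab} = p_{ab}$. By self-adjointness, the operator built from $q$
is $\Pf_P \circ \tilde e_P$, and its composition with $e_P$ is $\Pf_P$.
So the two images agree. The second claim follows from the first because
$q_{ab}D_{a0} = 0$.
\end{proof}

\subsection{Large genus}

\begin{prop}\label{prop:large}
Let $G > 6i$ and let $N$ be any finite set. A class of level $i$ in
$\mathcal A(N) \cap I_G(N)$ lies in $\cK_G(N)$. A class of level $i$ in
$\mathcal B(N) \cap I^1_G(N)$ lies in $\cK^1_G(N)$.
\end{prop}
\begin{proof}
We treat $\mathcal A$; the argument for $\mathcal B$ is the same. Let
$\mathcal F(N)$ be the level $i$ part of $\mathcal A(N)$ modulo $\cK_G$.
By Lemma~\ref{lem:KFZ} there is a natural map
$\mathcal F(N) \to H^i(M_G, \HH^{\otimes N})$, and we must show that it
is injective.

The functor $\mathcal F$ kills the tensor ideal of the Brauer category
generated by the sum of all matchings of $2G+2$ points. By the first and
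second fundamental theorems of invariant theory \cite{We}, the quotient
by this ideal is the category of tensor powers of the standard
representation of $\mathrm{Sp}_{2G}$. So $\mathcal F$ and the map to
cohomology extend to the semisimple category generated by the summands of
these tensor powers.

Consider a factor $D_{B,k}$ which is neither $1$ nor $-D_{ab}$. It
contributes $2k-|B| \ge |B|/3$ to the level. Hence $\mathcal F$ is
generated, under multiplication by the $p_{ab}$, by classes on at most
$3i$ points. It therefore vanishes on every irreducible representation
which does not occur in $\HH^{\otimes n}$ for some $n \le 3i$.

By semisimplicity it is enough to prove injectivity for $|N| \le 3i$. In
this case the degree is $r = (i+|N|)/2 \le 2i$. So $G > 3r$ and
Section~\ref{sec:stable} applies.
\end{proof}

\section{Closed curves}\label{sec:closed}

In this section $g,h \ge 2$ and $G = g+h$.

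\subsection{Cutting along a circle}

Let $c'_{ab}$ act on the first factor of the target of $\delta$ by
$y \mapsto \pi_a\pi_b(q_{ab}y)$ in genus $g$, followed by setting all
$D_{u0}$ to zero. Let $c''_{ab}$ be the corresponding operator on the
second factor, in genus $h$ and with the point $0'$. Both are linear over
$\Q[z]$.

\begin{lem}\label{lem:split}
Let $x \in \cS(N \sqcup T \sqcup \{a,b\})$ satisfy $e_ax = e_bx = x$ in
genus $G$. Then
\[
  \delta_{N|T}(c_{ab}x) =
  c'_{ab}\,\delta_{N \sqcup \{a,b\}|T}(x) +
  c''_{ab}\,\delta_{N|T \sqcup \{a,b\}}(x).
\]
\end{lem}
\begin{proof}
We may take $x = e_ae_bm$ for a fixed monomial $m$. The coefficients of
both sides are then rational functions of $g$ and $h$ whose denominators
are powers of $G-1$. So we may assume that $g$ and $h$ are large.

Consider the space of pairs $(C,p_0,(p_u)_{u \in N})$ and
$(C',p_{0'},(p_u)_{u \in T})$ of genus $g$ and $h$, with all $p_u$
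different from $p_0$ and $p_{0'}$. Let $Y$ be the circle bundle of
$T_{p_0}C \otimes T_{p_{0'}}C'$ over it. By Section~\ref{sec:stable} and
the Gysin sequence, $H^*(Y) = \cS(N) \otimes \cS(T) \otimes \Q[z]$ in the
degrees that concern us. It is therefore enough to check the identity in
$H^*(Y)$.

Smoothing the node gives a bundle of genus $G$ surfaces over $Y$, and
hence a map $Y \to M_{G|N \sqcup T}$. On tautological classes the
pull-back is $\delta$. The pull-back of $\HH$ is the orthogonal sum of
the local systems $\HH'$ and $\HH''$ of the two halves. The class $x$
defines an element of $H^*(Y, \HH \otimes \HH)$, and the left hand side
is its contraction.

The class $q_{ab}$ lifts to the cohomology relative to
$\{p_a = p_0\} \cup \{p_b = p_0\}$, where it is the intersection form of
$\HH'$. So the first term on the right is the contraction of the
component of $x$ in $\HH' \otimes \HH'$. The second term is the
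contraction of the component in $\HH'' \otimes \HH''$. The mixed
components contract to zero.
\end{proof}

\subsection{Descent of an arbitrary relation}

\begin{prop}\label{prop:down}
If $h > 12r$ and $\beta \in I_G(N \sqcup T)$ has degree $r+h$, then
$\rho_h(\beta) \in \cK_g(N \sqcup 0)$.
\end{prop}
\begin{proof}
Expand $\beta$ as in \eqref{eq:expand}. Since
$\pi_s(q'_{st}) = \pi_t(q'_{st}) = 0$, only the terms with
$T \subseteq N_1 \sqcup N_2$ contribute to $\rho_h(\beta)$. For these the
level of $\beta_{N_1,N_2}$ is
\[
  2(r+h) - 2|N_2| - |N_1| \le 2r .
\]
By Proposition~\ref{prop:large} we may thus assume that
$\beta = \Pf_P(m)$ with $|P| = 2G+2$ and $m = e_Pm$. Applying
Lemma~\ref{lem:split} to each pair of each matching gives
\begin{equation}\label{eq:pfsplit}
  \delta\beta = \sum_{P = P' \sqcup P''}
  (\Pf'_{P'} \otimes \Pf''_{P''})\,\delta_{N \sqcup P'|T \sqcup P''}(m).
\end{equation}
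Here $P'$ and $P''$ have even size, and $\Pf'$ and $\Pf''$ are built from
$c'$ and $c''$. In each term either $|P'| \ge 2g+2$ or $|P''| \ge 2h+2$.

Suppose that $|P''| \ge 2h+2$. By Lemma~\ref{lem:pq}, the image of
$\Pf''_{P''}$ lies in $\cK_h(T \sqcup 0')$ modulo the classes $D_{t0'}$.
These classes are killed by $q'_T$. After multiplying by $q'_T$ and
applying $\pi_T$, the second factor thus becomes a relation on
$M_{h|\{0'\}}$ of degree at most $r$. As $h > 3r$, it is zero in
$\cS(\{0'\})$.

Suppose that $|P'| \ge 2g+2$. Then the first factor lies in
$\cK_g(N \sqcup 0)$ modulo the classes $D_{a0}$. The operators
$1 - D_{a0}\pi_a$ commute and preserve $\cK_g$, and the one indexed by
$a$ kills all multiples of $D_{a0}$. So these terms contribute an element
of $\cK_g(N \sqcup 0)$.
\end{proof}

Together with Lemma~\ref{lem:KFZ} this proves the first part of
Theorem~\ref{thm:closed}.

\subsection{Descent of the FZ relations}

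\begin{lem}\label{lem:string}
For $a \in S$ we have, in genus $g$,
\[
  \pi_aR(S,r) = -4(3r-g-1-|S|)\,R(S \setminus a,r-1).
\]
\end{lem}
\begin{proof}
Let $\vartheta = t\,\mathrm d/\mathrm dt$. The definitions of $C$ and
$C_{i+1}$ give
\[
  \pi_a\{C\}_{\{a\}} = t\big(2\kappa_0 + 12\vartheta\{\log A\}_\kappa\big),
  \qquad
  \pi_a\{C_{|B|+1}\}_{B \sqcup a} = t\big(4|B| - 12\vartheta\big)\{C_{|B|}\}_B .
\]
Summing over the position of $a$ in the partition, we find
\[
  \pi_aF_S = t\big(2\kappa_0 + 4(|S|-1) - 12\vartheta\big)F_{S \setminus a}.
\]
Now take the coefficient of $t^r$.
\end{proof}

\begin{prop}\label{prop:up}
If $h > 3r$, then
\[
  \rho_h\big(R(S \sqcup T,r+h)\big) =
  8^hh!\prod_{a \in S}(1 - D_{a0}\pi_a)\,R(S,r).
\]
\end{prop}
\begin{proof}
Writing $F'_T$ for the series $F_T$ in the second factor, we have
\begin{equation}\label{eq:deltaF}
  \delta F_{S \sqcup T} = \frac{F_S\,F'_T}{A(zt)A(-zt)} .
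\end{equation}
By homogeneity there is a power series $f$ with
\[
  \pi_T(q'_TF'_T)\big|_{\kappa'_1 = \kappa'_2 = \dotsb = 0}
  = t^hf(\psi_{0'}t).
\]
Only perfect matchings of $T$ contribute to $f(0)$. Each has coefficient
$(-4)^h$, and each loop that it forms with the matching
$\{\{s_i,t_i\}\}$ gives a factor $-2h$. Therefore
\[
  f(0) = (-4)^h\prod_{i=0}^{h-1}(2i-2h) = 8^hh!.
\]

We determine $f$ modulo $x^{r+1}$ from the FZ relations in genus $h$. The
pair $(T,h+j)$ is admissible for odd $j \ge 1$, and $(T \sqcup 0',h+j)$
is admissible for even $j \ge 2$. Multiplying these relations by $q'_T$
and applying $\pi_T$ gives relations of degree $j$ on $M_{h|\{0'\}}$. For
$j \le r$ they are zero in $\cS(\{0'\})$.

The first family shows that $f$ is even modulo $x^{r+1}$. For the second
family note that $q'_TF'_{T \sqcup 0'} = q'_TF'_T\,C(\psi_{0'}t)$. So the
even part of $fC$ is the constant $-f(0)$ modulo $x^{r+1}$. By
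\eqref{eq:AC} this says
\[
  f(x) \equiv f(0)\,A(x)A(-x) \pmod{x^{r+1}}.
\]
Thus $f$ cancels the denominator in \eqref{eq:deltaF}, and the claim
follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:closed}]
Let $J$ be the system generated by the descents with $h \ge h_0$. We show
by induction on $r$ that $R(S,r) \in J$ for all admissible $(S,r)$.

Choose $h \ge \max(h_0, 2)$ with $h > 12r$. The pair $(S \sqcup T,r+h)$
is admissible in genus $g+h$, so the class in Proposition~\ref{prop:up}
lies in $J$. By Lemma~\ref{lem:string}, $\pi_aR(S,r)$ is either zero or a
multiple of $R(S \setminus a,r-1)$ with $(S \setminus a,r-1)$ admissible.
Hence all terms of that class other than $8^hh!\,R(S,r)$ lie in $J$ by
induction, and so does $R(S,r)$.

With Proposition~\ref{prop:down} and Lemma~\ref{lem:KFZ} we obtain
$\FZ_g \subseteq J \subseteq \cK_g \subseteq \FZ_g$.
\end{proof}

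In view of Lemma~\ref{lem:pq}, the last line of the proof also gives
\begin{equation}\label{eq:FZK}
  \FZ^1_g(N) = \cK^1_g(N).
\end{equation}

\section{Curves with a tangent vector}\label{sec:framed}

\subsection{Adding one handle}

\begin{prop}\label{prop:handle}
We have $\tau\big(\cK^1_{g+1}(N \sqcup \{s,t\})\big) = \cK^1_g(N)$.
\end{prop}
\begin{proof}
Let $\delta^1$ be $\delta$ with $z = 0$. Then $\tau(x)$ is the
coefficient of $1 \otimes D_{st}$ in $\delta^1_{N|\{s,t\}}(x)$.

The identity of Lemma~\ref{lem:split} holds for $\delta^1$ and the
contractions $c^1_{ab}$ in genus $g+1$, $g$ and $1$. This can be read off
from their action on standard monomials. A nonempty merged block lies on
one side only if the remaining points of its constituents do, a new class
$\kappa_j$ goes to $\kappa_j + \kappa'_j$, and $-2(g+1) = -2g-2$. So
\eqref{eq:pfsplit} holds for $\Pf^1_P$ with $|P| = 2g+4$ and
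$T = \{s,t\}$.

Contractions preserve the level. Hence only perfect matchings in the
second factor can contribute to the coefficient of $1 \otimes D_{st}$,
and their contribution can be computed with tensors on the first
cohomology of a torus. That space has dimension two, so the terms with
$|P''| \ge 4$ vanish. The other terms have $|P'| \ge 2g+2$ and lie in
$\cK^1_g(N)$.

Conversely let $\alpha = \Pf^1_{P_0}(m)$ in genus $g$, with
$|P_0| = 2g+2$. In genus $g+1$ put
\[
  \beta = \Pf^1_{P_0 \sqcup \{u,v\}}(m\,D_{su}D_{tv}).
\]
A nonzero term of \eqref{eq:pfsplit} must have $u,v \in P''$, and we have
just seen that it contributes to $\tau\beta$ only if $P'' = \{u,v\}$.
Since $c^1_{uv}(D_{su}D_{tv}) = D_{st}$, we get $\tau\beta = \alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:framed}}

Assume (1). By \eqref{eq:FZK} and Proposition~\ref{prop:handle}, for each
$h$ we have $\alpha = \tau^h\beta$ with
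$\beta \in \FZ^1_{g+h}(N \sqcup T)$. Such a $\beta$ vanishes in Chow,
which gives (2). It is clear that (2) implies (3).

Assume (3). We may take $\beta$ homogeneous of degree $r+h$. Decompose it
according to \eqref{eq:expand1}. The components in which a point of $T$
is idle are killed by $\tau^h$. The other components are relations of
level at most $2r$, so they lie in $\cK^1_{g+h}$ by
Proposition~\ref{prop:large}. Now Proposition~\ref{prop:handle} and
\eqref{eq:FZK} give (1). \qed

\subsection{Final remarks}

Theorem~\ref{thm:framed} can be applied without computing with the series
$A$. As an example take Faber's relations \cite{Fa}. They say that
\[
  \Omega_n = c(\mathbb E)^{-1}\prod_{a=1}^n\Big(1 + \psi_a - \sum_{b<a}D_{ab}\Big)
\]
vanishes in degrees $r > n-g$ when $n \ge 2g-1$, where $\mathbb E$ is the
Hodge bundle. By Mumford's formula $c(\mathbb E)$ is a series in the
$\kappa_i$ which does not depend on $g$, and
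$\tau\Omega_{n+2} = -\Omega_n$. Both inequalities are preserved by
$(g,n,r) \mapsto (g+1,n+2,r+1)$. So on $M^1_{g|N}$ these are FZ
relations. The same holds for every family of relations in which each
member is the image under $\tau$ of a multiple of another member.

The theorem also shows that a cohomological relation which extends to
large genus holds in Chow. A relation of degree $r$ on $M^1_{g|N}$ which
is not an FZ relation does not extend to any genus above $12r$. We do not
know a comparable characterization on the boundary of the moduli space,
where the relation of \cite{CKPPPS} is supported.

\begin{thebibliography}{99}

\bibitem{CKPPPS} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen,
A.~Pixton, J.~Schmitt, \emph{A new tautological relation on
$\overline{\mathcal M}_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem{Fa} C.~Faber, \emph{A conjectural description of the
tautological ring of the moduli space of curves}, arXiv:math/9711218.

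\bibitem{Ja} F.~Janda, \emph{Tautological relations in moduli spaces of
weighted pointed curves}, arXiv preprint, 2013.

\bibitem{Ja18} F.~Janda, \emph{Frobenius manifolds near the discriminant
and relations in the tautological ring}, Lett. Math. Phys. 108 (2018).

\bibitem{KM} N.~Kawazumi, S.~Morita, \emph{The primary approximation to
the cohomology of the moduli space of curves and cocycles for the stable
characteristic classes}, Math. Res. Lett. 3 (1996).

\bibitem{Lo} E.~Looijenga, \emph{Stable cohomology of the mapping class
group with symplectic coefficients and of the universal Abel--Jacobi
map}, J. Algebraic Geom. 5 (1996).

\bibitem{MW} I.~Madsen, M.~Weiss, \emph{The stable moduli space of
Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem{Mo} S.~Morita, \emph{Generators for the tautological algebra of
the moduli space of curves}, Topology 42 (2003).

\bibitem{OAI} OpenAI, \emph{A high-arity counterexample to Pixton
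completeness in Chow}, preprint, 2026.

\bibitem{PP} R.~Pandharipande, A.~Pixton, \emph{Relations in the
tautological ring of the moduli space of curves}, arXiv:1301.4561.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations
on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math.
Soc. 28 (2015).

\bibitem{PTY} D.~Petersen, M.~Tavakol, Q.~Yin, \emph{Tautological classes
with twisted coefficients}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem{Pi12} A.~Pixton, \emph{Conjectural relations in the tautological
ring of $\overline{\mathcal M}_{g,n}$}, arXiv:1207.1918.

\bibitem{Pi26} A.~Pixton, \emph{The tautological ring of
$\mathcal M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem{RW} O.~Randal-Williams, \emph{Relations among tautological
classes revisited}, Adv. Math. 231 (2012).

\bibitem{Te} C.~Teleman, \emph{The structure of 2D semi-simple field
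theories}, Invent. Math. 188 (2012).

\bibitem{Wa} N.~Wahl, \emph{Homological stability for mapping class
groups of surfaces}, Handbook of Moduli III, International Press, 2013.

\bibitem{We} H.~Weyl, \emph{The classical groups}, Princeton University
Press, 1939.

\bibitem{Yin} Q.~Yin, \emph{Cycles on curves and Jacobians: a tale of two
tautological rings}, Algebr. Geom. 3 (2016).

\end{thebibliography}

\end{document}
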